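\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp bounds for the mass-critical Hartree equation]{Sharp scattering bounds and dynamics above the ground state for the mass-critical Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing mass-critical Hartree equation with arbitrary $L^2$ data in dimensions $d\ge3$. Let $Q$ be the ground state and let $(q,r)$ be an admissible pair with $q<\infty$. We prove that the supremum of $\|u\|_{L^q_tL^r_x}^q$ over solutions of mass $M(Q)-\delta$ equals $\frac\pi2\|xQ\|_2\|Q\|_r^q\,\delta^{-1/2}+O(\delta^{1/2})$. This is the optimal quantitative form of the focusing scattering theorem of Ma, Miao, Rosenzweig and Zheng. We also go above the threshold: a solution of mass $M(Q)+\kappa$ either scatters or is eventually trapped within distance $O(\sqrt\kappa)$ of the orbit of $Q$.
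\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing Hartree equation
\begin{equation}\label{NLH}
i\partial_tu+\Delta u=-F(u),\qquad F(u):=(V*|u|^2)u,\qquad V(x):=|x|^{-2},
\end{equation}
with data in $L^2(\R^d)$, $d\ge3$. The flow conserves the mass and, for $H^1$ data, the energy:
\[
M(u):=\int|u|^2,\qquad E(u):=\frac12\int|\nabla u|^2-\frac14\int(V*|u|^2)|u|^2 .
\]
Phase rotations, Galilean boosts, translations and scaling act on the data through the group $G$ of unitary maps
\[
gf(x)=\lambda^{-d/2}e^{i\gamma}e^{ix\cdot\xi}f\big(\tfrac{x-x_0}{\lambda}\big).
\]
Let $Q$ be the positive radial ground state of $-\Delta Q+Q=F(Q)$. It satisfies $\|\nabla Q\|_2^2=M(Q)$ and $E(Q)=0$. By the sharp Gagliardo--Nirenberg inequality, $E(f)\ge0$ whenever $M(f)\le M(Q)$. Distances to the orbit $GQ$ are always measured in $L^2$.

By a solution we mean a maximal-lifespan strong solution $u:I\times\R^d\to\mathbb C$, as in \cite{MMRZ}.

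\begin{definition}[Scattering size]
Fix $(q,r)$ with $2\le q<\infty$ and $\frac2q+\frac dr=\frac d2$. For $I'\subset I$ and $t\in I$, set
\[
S_{I'}(u):=\int_{I'}\|u(t')\|_{L^r_x}^q\,dt',\qquad S_-(t):=S_{(\inf I,t]}(u),\qquad S_+(t):=S_{[t,\sup I)}(u).
\]
\end{definition}

If $S_+(t)<\infty$, then $\sup I=\infty$ and $u$ scatters forward in time, that is, $e^{-it\Delta}u(t)$ converges in $L^2$. The same holds for $S_-$ backward in time.

Scattering below the mass of $Q$ was proved by Miao, Xu and Zhao \cite{MXZ} for radial data, and by Ma, Miao, Rosenzweig and Zheng \cite{MMRZ} in general.

\begin{theorem}[Below the threshold, \cite{MMRZ}]\label{below}
If $M(u)<M(Q)$, then $u$ is global and $S_\R(u)<\infty$.
\end{theorem}

Following Dodson's work on the NLS \cite{Dodson}, Ma, Miao and Zheng \cite{MMZ} then treated the threshold mass, assuming that $Q$ is unique and nondegenerate. Gu and Yang \cite{GY} verified this assumption for all $d\ge3$; see also \cite{KLR} for $d=4$, and \cite{FLZ}.

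\begin{theorem}[At the threshold, \cite{MMZ,GY}]\label{at}
If $M(u)=M(Q)$ and $S_I(u)=\infty$, then up to symmetries $u$ is $e^{it}Q$ or its pseudoconformal transform. In particular, if $M(u)=M(Q)$ and $S_-(t)=S_+(t)=\infty$, then $u(t)\in GQ$.
\end{theorem}

Two questions remain. First, \cite{MMRZ} bounds $S_\R(u)$ by a function of the mass, but the proof is by contradiction and says nothing about the size of this function. Second, neither theorem applies when $M(u)>M(Q)$. Our first result determines the optimal bound.

\begin{theorem}[Sharp scattering bound]\label{mainA}
Let $d\ge3$ and $C_Q:=\frac\pi2\|xQ\|_{L^2}\|Q\|_{L^r}^q$. There is $C=C(d,q)$ such that every solution with $\delta:=M(Q)-M(u)>0$ satisfies
\begin{equation}\label{upper}
S_\R(u)\le C_Q\,\delta^{-1/2}+C\delta^{1/2}.
\end{equation}
Conversely, for $0<\delta\le M(Q)$, the solution with $u(0)=(1-\delta/M(Q))^{1/2}Q$ satisfies
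\begin{equation}\label{lower}
S_\R(u)\ge C_Q\,\delta^{-1/2}-C\delta^{1/2}.
\end{equation}
\end{theorem}

Our second result places no restriction on the mass.

\begin{theorem}[Distance to the ground states]\label{mainB}
Let $d\ge3$. There is $C=C(d,q)$ such that, for every solution $u$ and every $t\in I$,
\begin{equation}\label{distance}
\dist(u(t),GQ)\le C\Big(\big(M(u)-M(Q)\big)_+^{1/2}+\frac1{S_-(t)}+\frac1{S_+(t)}\Big).
\end{equation}
\end{theorem}

If $S_+\equiv\infty$, then $S_-(t)\to\infty$ as $t\to\sup I$. This gives the following alternative, which is informative for masses slightly above $M(Q)$.

\begin{corollary}[Above the threshold]
Let $M(u)=M(Q)+\kappa$ with $\kappa\ge0$. Then either $u$ scatters forward in time, or
\[
\limsup_{t\to\sup I}\dist(u(t),GQ)\le C\sqrt\kappa .
\]
If $\dist(u(0),GQ)>C\sqrt\kappa$, then $u$ scatters in at least one time direction.
\end{corollary}

\begin{remark}
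Each term in \eqref{distance} has the optimal order. Since $i|x|^2Q$ is not tangent to $GQ$, we have $\dist(e^{ib|x|^2/4}Q,GQ)\sim b$ for small $b>0$. This function is the initial value of a pseudoconformal solution with $S_-(0)=\infty$ and $S_+(0)=\|Q\|_r^q/b$. If we multiply it by $(1+\kappa/M(Q))^{1/2}$ and take $b=\sqrt\kappa/\|xQ\|_2$, the energy becomes negative. The virial identity then gives $S_\pm(0)=\infty$.
\end{remark}

\begin{remark}
The growth of the scattering size at a threshold was studied by Duyckaerts and Merle \cite{DM} for energy-critical equations, and by Ma \cite{Ma} for the intercritical NLS. In those problems the ground state is exponentially unstable and the growth is logarithmic. The same instability underlies the theory of Nakanishi and Schlag \cite{NS} above the threshold. It is absent for \eqref{NLH}, and $L^2$ solutions have no energy to conserve. For the mass-critical NLS, the maximal scattering size at small mass was studied in \cite{DMR}.
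\end{remark}

\begin{remark}
We do not determine the asymptotics of the trapped solutions; in particular, we do not prove soliton resolution. Nor do we quantify the defocusing part of the theorem of \cite{MMRZ}. The constant $C_Q$ is explicit, but $C$ comes from compactness.
\end{remark}

\subsection{Outline of the proof}
As in \cite{DM}, compactness and the threshold classification show that all but a bounded part of the scattering size is accumulated near $GQ$. There we write $u=g\,e^{ib|y|^2/4}(Q+\eta)$ and use the time $ds=\lambda^{-2}dt$. The scattering size is then roughly $\|Q\|_r^q$ times the elapsed time. With $\sigma:=\|xQ\|_2$, formal modulation theory (see \cite{FP} for the NLS) predicts
\[
b_s\approx b^2+4\delta/\sigma^2 .
\]
Solutions of this equation live for a time $\pi\sigma/(2\sqrt\delta)$, which explains $C_Q$. Our task is to turn this prediction into an inequality for remainders $\eta$ that are only small in $L^2$.

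\subsubsection{Long time estimate}
We show that $\|\eta\|_2$ changes by a bounded factor over times of order $(\|\eta\|_2+|\delta|^{1/2})^{-1}$. The linearized flow is bounded on $H^1$, as in Weinstein \cite{Weinstein}. Since it is symplectic, it is also bounded on $H^{-1}$, and hence on $L^2$.

\subsubsection{Virial estimate}
Virial inequalities for $b$ go back to Merle and Rapha\"el \cite{MR}. Correcting a modulation or energy estimate by a truncated virial of the remainder is an idea of Rapha\"el and Szeftel \cite{RS} and Jendrej \cite{Jendrej}. At $L^2$ regularity and threshold mass, \cite{Dodson,MMZ} bound $\int\|\eta\|_2^2\,ds$ by combining a virial argument with long-time Strichartz estimates. We instead truncate the dilation generator to an operator of order zero, of the kind used in proofs of local smoothing \cite{Doi}. The correction is then bounded on $L^2$, and we obtain a Riccati inequality with the exact constant, valid for either sign of $\delta$ and for all sizes of $b$.

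\medskip
Section \ref{sec2} collects preliminaries, and Section \ref{sec3} reduces the problem to solutions near the ground state. Sections \ref{sec4} and \ref{sec5} contain the long time estimate and the virial estimate. The main theorems are proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and local theory}
Implicit constants depend only on $d$ and $q$. We write $\la f,h\ra=\operatorname{Re}\int f\bar h$, $\la y\ra=(1+|y|^2)^{1/2}$, and
\[
\Lambda:=\tfrac d2+y\cdot\nabla,\qquad\Theta_b:=e^{ib|y|^2/4},\qquad\sigma:=\|yQ\|_2,\qquad p:=\tfrac{6d}{3d-4}.
\]
From now on $\delta:=M(Q)-M(u)$ may have either sign, and $\delta_-:=\max(-\delta,0)$.

The pair $(3,p)$ is admissible. The H\"older and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{tri}
\|(V*(f_1f_2))f_3\|_2\le\|V*(f_1f_2)\|_{3d/2}\|f_3\|_p\lesssim\|f_1f_2\|_{p/2}\|f_3\|_p .
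\end{equation}
Together with the Strichartz estimates \cite{KT}, this yields the usual local theory and stability theory in $L^3_tL^p_x$, with errors in $L^1_tL^2_x$; see \cite{KV,MXZ}. By interpolation, the mass and one admissible norm with finite time exponent control all admissible norms.

On compact subintervals of the lifespan, the scattering size depends continuously on the data. Also, Schwartz data give solutions that remain in the Schwartz class $\mathcal S$, because $\nabla$ and $x+2it\nabla$ obey a Leibniz rule on $F$. It therefore suffices to prove \eqref{upper} and \eqref{distance} for Schwartz solutions.

\subsection{The linearized operator}
We have $F(Q+f)=F(Q)+Wf+\mathcal R(f)$, where
\begin{align*}
Wf&:=(V*Q^2)f+2\big(V*(Q\operatorname{Re}f)\big)Q,\\
\mathcal R(f)&:=(V*|f|^2)Q+2\big(V*(Q\operatorname{Re}f)\big)f+F(f).
\end{align*}
By \eqref{tri}, $\|\mathcal R(f)\|_2\lesssim\|f\|_p^2+\|f\|_p^3$. The operator $L:=1-\Delta-W$ is real-linear and symmetric for $\la\cdot,\cdot\ra$.

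\begin{proposition}[Nondegeneracy, {\cite[Theorem 1.1]{GY}}]\label{nondeg}
For every $d\ge3$, the kernel of $L$ is the real span of $iQ,\partial_1Q,\dots,\partial_dQ$.
\end{proposition}

The ground state is smooth and decays exponentially \cite{MVS}. Harnack's inequality and interior estimates give $|\nabla^kQ|\lesssim_kQ$, so $Q$ and $Q^{r-1}$ lie in $\mathcal S$. Since $V\in L^1+L^\infty$ and $|V*\psi|\lesssim_\psi\la y\ra^{-2}$ for $\psi\in\mathcal S$, we have
\begin{equation}\label{weight}
\|\la y\ra^{k+2}Wf\|_2\lesssim_k\|\la y\ra^kf\|_2,\qquad k\in\R,
\end{equation}
and similarly for derivatives. Iterating $f=(1-\Delta)^{-1}(Lf+Wf)$ shows that $f\in H^1$ and $Lf\in\mathcal S$ imply $f\in\mathcal S$. By Proposition \ref{nondeg} and the Fredholm alternative, $L$ is thus a bijection on real radial Schwartz functions. Let $\rho:=L^{-1}(|y|^2Q)$. Direct computation gives
\begin{equation}\label{alg}
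L\Lambda Q=-2Q,\qquad L(i|y|^2Q)=-4i\Lambda Q,\qquad L(iy_jQ)=-2i\partial_jQ,
\end{equation}
as well as $\la\Lambda Q,Q\ra=0$, $\la\Lambda Q,|y|^2Q\ra=-\sigma^2$ and $\la Q,\rho\ra=\sigma^2/2$. Following \cite{Weinstein}, we use the test functions
\[
\mathcal X:=\{i\rho,\ |y|^2Q,\ i\Lambda Q,\ y_jQ,\ i\partial_jQ\ \ (1\le j\le d)\}.
\]

\begin{lemma}[Coercivity]\label{coercive}
There are $C_0>0$ and $c_0\in(0,1)$ such that
\[
\tilde Lf:=Lf+C_0\sum_{\chi\in\mathcal X\cup\{Q\}}\la f,\chi\ra\chi
\qquad\text{satisfies}\qquad\la\tilde Lf,f\ra\ge c_0\|f\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Since $Q$ minimizes $2E+M$ on $\{M=M(Q)\}$, we have $\la Lf,f\ra\ge0$ for $f\perp Q$. Equality forces $Lf\in\R Q$, so that $f$ lies in the span of $\Lambda Q,iQ,\partial_jQ$. Such an $f$ is orthogonal to $\mathcal X$ only if $f=0$.

If the lemma fails, there are $f_k$ with $\|f_k\|_{H^1}=1$ and $\la Lf_k,f_k\ra+k\sum\la f_k,\chi\ra^2\le1/k$. A weak limit $f$ is orthogonal to $\mathcal X\cup\{Q\}$. By \eqref{weight} and Rellich's theorem, $\la Wf,f\ra\ge1$. Hence $f\ne0$ and $\la Lf,f\ra\le0$, a contradiction.
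\end{proof}

The quadratic part of $\la\mathcal R(f),\Lambda Q\ra$ is
\[
\mathcal N(f):=\int\big(V*(Q\Lambda Q)\big)|f|^2+2\int\big(V*(Q\operatorname{Re}f)\big)\Lambda Q\operatorname{Re}f .
\]
It is a bounded quadratic form on $L^2(\la y\ra^{-1}dy)$. If both $Q$ and $f$ are replaced by their images under $e^{\tau\Lambda}$, then $\la Wf,f\ra$ is multiplied by $e^{2\tau}$. Differentiating at $\tau=0$ and using density, we get
\begin{equation}\label{scaling}
\la\Lambda f,Wf\ra+\mathcal N(f)=\la Wf,f\ra,\qquad f\in H^1 .
\end{equation}

\section{Reduction to solutions near the ground state}\label{sec3}

\subsection{Compactness}
The next statement combines Theorem \ref{at} with the Palais--Smale argument of \cite{TVZ}, which is used for \eqref{NLH} in \cite{MXZ,MMRZ,MMZ}.

\begin{proposition}\label{compact}
For every $\alpha'>0$ there is $K\ge1$ such that $M(u)\le M(Q)+K^{-1}$ and $S_\pm(t)\ge K$ imply $\dist(u(t),GQ)<\alpha'$.
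\end{proposition}

\begin{proof}
Otherwise there are solutions $u_k$ with $\limsup M(u_k)\le M(Q)$ and $\dist(u_k(0),GQ)\ge\alpha'$, whose scattering sizes on both sides of $t=0$ tend to infinity. Along a subsequence, the profile decomposition \cite{BV,KV} gives
\[
u_k(0)=\sum_{j\le\ell}g_k^je^{it_k^j\Delta}\phi^j+r_k^\ell .
\]
Here $t^j_k\equiv0$ or $t_k^j\to\pm\infty$, the frames are asymptotically orthogonal, the mass decouples, and $\lim_\ell\limsup_k\|e^{it\Delta}r_k^\ell\|_{L^3_tL^p_x}=0$.

Suppose that $M(\phi^j)<M(Q)$ for all $j$. By Theorem \ref{below} and the small data theory, the nonlinear profiles $v^j$ are global and $\sum_j\|v^j\|^2_{L^3_tL^p_x}<\infty$. Let $v_k^j$ be the image of $v^j$ under the $j$th frame. Approximate $v^j$ in $L^3_tL^p_x$, and $V*|v^j|^2$ in $L^{3/2}_tL^{3d/2}_x$, by test functions. Orthogonality then gives, for $j\ne j'$,
\[
\|v_k^jv_k^{j'}\|_{L^{3/2}_tL^{p/2}_x}+\|(V*|v_k^j|^2)v_k^{j'}\|_{L^1_tL^2_x}\to0 .
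\]
Hence $\sum_{j\le\ell}v_k^j+e^{it\Delta}r_k^\ell$ is bounded in $L^3_tL^p_x$ for large $k$, uniformly in $\ell$. By \eqref{tri}, it solves \eqref{NLH} up to an error that vanishes in $L^1_tL^2_x$ as $k\to\infty$ and then $\ell\to\infty$. Stability bounds the scattering size of $u_k$, a contradiction.

So there is a single profile $\phi$, of mass $M(Q)$, and the remainder tends to zero in $L^2$. If $t_k^1\to\pm\infty$, then $e^{it\Delta}u_k(0)$ tends to zero in $L^3_tL^p_x$ on a half-line, which again contradicts stability. Thus $(g_k^1)^{-1}u_k(0)\to\phi$. By stability, the solution with data $\phi$ has $S_\pm(0)=\infty$. Theorem \ref{at} gives $\phi\in GQ$, a contradiction.
\end{proof}

\subsection{Modulation}
The maps $g\Theta_b$, with $g\in G$ and $b\in\R$, form a group $\tilde G$. The Lie algebras of $G$ and $\tilde G$ are
\[
\mathfrak g=\operatorname{span}_\R\{i,\Lambda,\partial_j,iy_j\},\qquad\tilde{\mathfrak g}=\mathfrak g\oplus\R\,i|y|^2 .
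\]
Their elements are skew-adjoint operators. We fix a norm $|\cdot|$ on $\tilde{\mathfrak g}$.

\begin{lemma}\label{decomp}
Every $f\in L^2$ sufficiently close to $\tilde GQ$ has a unique decomposition $f=g\Theta_b(Q+\eta)$ with $\eta$ small and orthogonal to $\mathcal X$. The parameters depend smoothly on $f$, and $\|\eta\|_2\sim\dist(f,\tilde GQ)$.
\end{lemma}

\begin{proof}
The functions $(h,f)\mapsto\la f,h\chi\ra-\la Q,\chi\ra$ are smooth on $\tilde G\times L^2$. Consider the matrix $\la XQ,\chi\ra$, with $X=i,\Lambda,i|y|^2,\partial_j,iy_j$ and $\chi\in\mathcal X$. Its diagonal entries are $\sigma^2/2$, $-\sigma^2$, $-\sigma^2$, $-M(Q)/2$, $-M(Q)/2$. The only other entry that can be nonzero is $\la i|y|^2Q,i\rho\ra$. So the matrix is invertible, and the implicit function theorem proves the lemma near $Q$.

We transport this decomposition by $\tilde G$. The result is well defined and unique because $h_kQ\to Q$ implies $h_k\to1$ in $\tilde G$. To see this, take absolute values to get convergence of the scale and the center. Then use that $\int e^{i\xi\cdot y}\Theta_bQ^2\,dy\to0$ as $|\xi|+|b|\to\infty$.
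\end{proof}

Let $\alpha>0$ be a small constant. It will be decreased finitely many times, and the implicit constants up to the end of Section \ref{sec5} do not depend on it.

\begin{definition}[Modulation interval]
Let $u$ be a Schwartz solution. Suppose that on a time interval it has the decomposition $u=g\Theta_b(Q+\eta)$ of Lemma \ref{decomp}, with $\|\eta\|_2\le\alpha$. Let $\lambda$ be the scale of $g$, and let $ds=\lambda^{-2}dt$. We call the range $J$ of $s$ a \emph{modulation interval}, and on it we set
\[
z(s):=\|\eta(s)\|_2,\qquad n(s):=\|\eta(s)\|_2^2+\|\eta(s)\|_p^2+\|\eta(s)\|_p^3 .
\]
\end{definition}

We stress that $b$ need not be small. Conservation of mass reads
\begin{equation}\label{mass}
-2\la\eta,Q\ra=\delta+z^2,\qquad\text{so that}\qquad|\delta|\lesssim z .
\end{equation}
The function $v=g^{-1}u$ solves $v_s=i(\Delta v-v+F(v))+Y_0v$ for some $Y_0(s)\in\mathfrak g$, whose $\Lambda$-component is $\lambda_s/\lambda$. We have the identities
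\begin{equation}\label{conj}
\begin{gathered}
\Theta_b^{-1}(i\Delta)\Theta_b=i\Delta-b\Lambda-\tfrac i4b^2|y|^2,\\
\Theta_b^{-1}\Lambda\Theta_b=\Lambda+\tfrac i2b|y|^2,\qquad
\Theta_b^{-1}\partial_j\Theta_b=\partial_j+\tfrac i2by_j .
\end{gathered}
\end{equation}
They show that
\begin{equation}\label{eta}
\eta_s=-iL\eta+i\mathcal R(\eta)+Z(Q+\eta),\qquad Z(s)\in\tilde{\mathfrak g}.
\end{equation}
If we write $\nu\Lambda$ and $-\frac i4\beta|y|^2$ for the components of $Z$ along $\Lambda$ and $i|y|^2$, then $\nu=\lambda_s/\lambda-b$ and
\begin{equation}\label{ric}
b_s=b^2+2\nu b+\beta .
\end{equation}

\begin{lemma}[Modulation equations]\label{modeq}
There is a fixed $Z_0\in\tilde{\mathfrak g}$ such that $|Z-\delta Z_0|+|\nu|\lesssim n$. Moreover,
\begin{equation}\label{beta}
\tfrac{\sigma^2}4\beta=\delta+z^2-\mathcal N(\eta)+O\big(|\delta|z+\alpha n+\|\eta\|_p^3\big).
\end{equation}
\end{lemma}

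\begin{proof}
Differentiating $\la\eta,\chi\ra=0$ for $\chi\in\mathcal X$ gives
\[
\la ZQ,\chi\ra=-\la\eta,L(i\chi)\ra-\la i\mathcal R(\eta),\chi\ra+O(|Z|z).
\]
By \eqref{alg}, the definition of $\rho$ and orthogonality, the first term on the right vanishes unless $\chi=i\Lambda Q$. In that case it equals $\delta+z^2$, by \eqref{mass}. Inverting the matrix of Lemma \ref{decomp}, we find $|Z|\lesssim|\delta|+n$, and then $Z=\delta Z_0+O(n)$. The remaining claims follow from $\la ZQ,|y|^2Q\ra=-\sigma^2\nu$ and $\la ZQ,i\Lambda Q\ra=\sigma^2\beta/4$.
\end{proof}

\begin{lemma}[Unit time estimate]\label{unit}
If $J'\subset J$ is an interval with $|J'|\le2$, then every admissible norm of $\eta$ on $J'$ is $O(\inf_{J'}z)$. In particular,
\begin{equation}\label{unit2}
\int_{J'}n\,ds\lesssim\inf_{J'}z^2,\qquad\int_{J'}\|\eta\|_p^3\,ds\lesssim\alpha\inf_{J'}z^2 .
\end{equation}
\end{lemma}

\begin{proof}
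By \eqref{eta},
\begin{equation}\label{eta2}
\big(\partial_s-i(\Delta-1)-Z\big)\eta=iW\eta+i\mathcal R(\eta)+ZQ .
\end{equation}
The operator on the left is $\lambda^2(\partial_t-i\Delta)$, conjugated by $g\Theta_b$. This change of frame and of time preserves all admissible norms and the $L^1L^2$ norm, so the Strichartz estimates apply. The right side is $O(z+n)$ in $L^2$. Thus $X=\|\eta\|_{L^\infty_sL^2_y\cap L^3_sL^p_y(J')}$ satisfies
\[
X\lesssim z(s_0)+|J'|X+X^2+X^3\qquad\text{for any }s_0\in J'.
\]
A continuity argument proves the claim when $|J'|$ is at most a small constant. Boundedly many iterations give the general case.
\end{proof}

Summing \eqref{unit2}, we get $\int_{J'}n\lesssim\int_{J'}z^2$ for every interval $J'\subset J$ with $|J'|\ge1$.

\section{Long time estimate for the remainder}\label{sec4}

The term $i|y|^2\eta$ in \eqref{eta} is not a perturbation in any Sobolev space, so we remove it. Let $a$ be any solution of the equation \eqref{ric}, that is,
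\begin{equation}\label{rica}
a_s=a^2+2\nu a+\beta,
\end{equation}
with $|a|\le1$ on a subinterval of $J$. Put $\eps:=\Theta_a\eta$. When we conjugate \eqref{eta2} using \eqref{conj}, the coefficient of $i|y|^2\eps$ is $\frac14(a_s-a^2-2\nu a-\beta)=0$. Hence
\[
\eps_s=i(\Delta-1)\eps+Y\eps+\Theta_a\big(iW\eta+i\mathcal R(\eta)+ZQ\big),
\]
where
\begin{equation}\label{Y}
Y(s)\in\mathfrak g,\qquad|Y|\lesssim|a|+|\delta|+n .
\end{equation}
Since $|\Theta_a-1|\le|a||y|^2$ and $\Theta_a$ commutes with multiplication operators,
\begin{equation}\label{close}
\|\Theta_aW\eta-W\eps\|_2+\sum_{\chi\in\mathcal X\cup\{Q\}}|\la\eps-\eta,\chi\ra|\lesssim|a|z,\qquad|\mathcal N(\eps)-\mathcal N(\eta)|\lesssim|a|z^2 .
\end{equation}
Set $\psi:=Z_0Q-\frac i2C_0Q$. By Lemma \ref{modeq} and \eqref{mass}, we obtain two forms of the equation:
\begin{align}
\eps_s&=-iL\eps+Y\eps+\delta Z_0Q+O_{L^2}(n+|a|z),\label{eps1}\\
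\eps_s&=-i\tilde L\eps+Y\eps+\delta\psi+O_{L^2}(n+|a|z).\label{eps2}
\end{align}

\begin{lemma}\label{linear}
Let $Y(s)\in\mathfrak g$ be continuous on an interval on which $\int|Y|\,ds\le1$. Then the propagator $\mathcal U(s,s')$ of $f_s=-i\tilde Lf+Yf$ satisfies $\|\mathcal U(s,s')\|_{L^2\to L^2}\lesssim1$ on this interval.
\end{lemma}

\begin{proof}
The equation is the free equation in a moving frame, perturbed by $W$ and a finite rank operator. So the propagator exists and preserves $\mathcal S$. For $X\in\{i,\Lambda,\partial_j,iy_j\}$, integration by parts gives $|\la(1-\Delta)f,Xf\ra|\lesssim\|f\|_{H^1}^2$. The other terms of $\la\tilde Lf,Xf\ra$ obey the same bound, by \eqref{weight} and $\|\la y\ra^{-1}Xf\|_2\lesssim\|f\|_{H^1}$. By Lemma \ref{coercive},
\[
\Big|\frac d{ds}\la\tilde Lf,f\ra\Big|=2|\la\tilde Lf,Yf\ra|\lesssim|Y|\la\tilde Lf,f\ra .
\]
Thus $\mathcal U$ is uniformly bounded on $H^1$.

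Since $\tilde L$ is symmetric and $Y$ is complex-linear and skew-adjoint, $\la if,h\ra$ is constant for any two solutions $f,h$. That is, $\la i\,\mathcal U(s,s')f,h\ra=\la if,\mathcal U(s',s)h\ra$. So $\mathcal U$ is uniformly bounded on $H^{-1}$. Interpolation completes the proof.
\end{proof}

\begin{proposition}[Long time estimate]\label{long}
There are $c_1>0$ and $C_1\ge1$ with the following property. If $s_0\in J$ and $\max(z(s_0),|\delta|^{1/2})\le\tau\le\alpha$, then
\[
z(s)\le C_1z(s_0)\qquad\text{for all $s\in J$ with }|s-s_0|\le c_1/\tau .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{unit} we may assume $z_0:=z(s_0)>0$. We will take $\alpha\le c_1$. Let $a$ solve \eqref{rica} with $a(s_0)=0$. Consider an interval that contains $s_0$, lies in the stated range, and on which $z\le C_1z_0$ and $|a|\le\tau$. On it, \eqref{unit2} gives
\[
\int(n+|a|z)\,ds\lesssim c_1C_1^2z_0 .
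\]
Then Lemma \ref{modeq}, \eqref{rica} and \eqref{Y} give $|a|\lesssim c_1C_1^2\tau$ and $\int|Y|\,ds\lesssim c_1C_1^2$.

Let $\phi\in\mathcal S$ solve $i\tilde L\phi=\psi$; it exists by Lemma \ref{coercive}. By \eqref{eps2}, $\eps-\delta\phi$ solves the equation of Lemma \ref{linear} with a source of size $O(n+|a|z+|\delta||Y|)$ in $L^2$. Recall that $|\delta|\lesssim z_0$. If $c_1C_1^2$ is small, Duhamel's formula yields $z\le Cz_0$ with $C$ independent of $C_1$. Take $C_1=2C$, and then $c_1$ small. Both assumed bounds improve by a factor of two, and the proposition follows by continuity.
\end{proof}

\section{A virial estimate in $L^2$}\label{sec5}

For $R\ge1$, define
\[
m(y):=\frac y{\la y/R\ra},\qquad\Lambda_R:=m\cdot\nabla+\tfrac12\operatorname{div}m,\qquad P:=(1-R^{-2}\Delta)^{-1/4},\qquad\Gamma:=P\Lambda_RP .
\]
A first-order differential operator whose coefficients are bounded with all derivatives maps $H^{1/2}$ to $H^{-1/2}$. So $\Gamma$ is bounded and skew-adjoint on $L^2$. For $X\in\mathfrak g$, the commutator $[\Lambda_R,X]$ is again such a differential operator, and $[P,X]$ is a Fourier multiplier of size $O_{R,X}(\la\xi\ra^{-1/2})$. Hence $[\Gamma,X]$ is also bounded on $L^2$.

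\begin{lemma}\label{virial}
If $R$ is sufficiently large, then for all $f\in\mathcal S$,
\begin{equation}\label{vir}
\|f\|_2^2-\mathcal N(f)+\la\Gamma f,Lf\ra+C_0\sum_{\chi\in\mathcal X\cup\{Q\}}\la f,\chi\ra^2\ge\frac{c_0}2\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$, $w:=Pf$ and $D:=\int\la y/R\ra^{-3}|\nabla w|^2$. Integration by parts gives
\[
\la\Lambda_Rw,(1-\Delta)w\ra=\sum_{j,l}\operatorname{Re}\int\partial_lm_j\,\partial_jw\,\partial_l\bar w-\frac14\int(\Delta\operatorname{div}m)|w|^2 .
\]
The symmetric matrix $(\partial_lm_j)$ is bounded below by $\la y/R\ra^{-3}$, and $|\Delta\operatorname{div}m|\lesssim R^{-2}$. Therefore
\begin{equation}\label{vir2}
\la\Gamma f,Lf\ra\ge D-CR^{-2}-\la\Lambda_Rw,PWf\ra .
\end{equation}
The operator $P$ is convolution with a rescaled Bessel kernel, which is positive, has integral one and decays exponentially. On $L^2(\la y\ra^3dy)$ it is thus uniformly bounded, and it tends strongly to the identity as $R\to\infty$. By \eqref{weight} and $\la y\ra^{-3/2}|m|\le\la y/R\ra^{-3/2}$, we have, uniformly in $R$,
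\begin{equation}\label{vir3}
\|\la y\ra^{3/2}PWf\|_2\lesssim1,\qquad\|\la y\ra^{-3/2}\Lambda_Rw\|_2\lesssim1+D^{1/2}.
\end{equation}

Suppose that \eqref{vir} fails for $R_k\to\infty$ and $f_k$ with $\|f_k\|_2=1$. By \eqref{vir2} and \eqref{vir3}, the numbers $D_k$ are bounded. Along a subsequence, $w_k$ converges weakly in $H^1_{\rm loc}$ to some $f\in H^1$, with $\|f\|_2\le1$ and $\|\nabla f\|_2^2\le\liminf D_k$. For $\zeta\in C_c^\infty$,
\[
\zeta(f_k-w_k)=(P_k^{-1}-1)(\zeta w_k)-[P_k^{-1},\zeta]w_k .
\]
The symbol of $P_k^{-1}$ equals one at the origin and is $R_k^{-1}$-Lipschitz. So both terms are $O_\zeta(R_k^{-1})$ in $L^2$. Hence $f_k\to f$ in $L^2_{\rm loc}$, and therefore in $L^2(\la y\ra^{-1}dy)$.

It follows that $\mathcal N(f_k)\to\mathcal N(f)$, and by \eqref{weight} that $\la y\ra^{3/2}P_kWf_k\to\la y\ra^{3/2}Wf$ in $L^2$. Also $\la y\ra^{-3/2}\Lambda_{R_k}w_k\rightharpoonup\la y\ra^{-3/2}\Lambda f$. By \eqref{scaling}, the lower limit of the left side of \eqref{vir} is at least
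\[
1+\|\nabla f\|_2^2-\la Wf,f\ra+C_0\sum\la f,\chi\ra^2=1-\|f\|_2^2+\la\tilde Lf,f\ra\ge c_0 .
\]
This is a contradiction.
\end{proof}

We fix such an $R$.

\begin{proposition}[Riccati inequality]\label{riccati}
There are $c,C>0$ with the following property. On every modulation interval $J$ with $|J|\ge1$, there is a locally Lipschitz function $B$ such that $|B-b|\lesssim z^2$ and, almost everywhere,
\begin{equation}\label{B}
B_s\ge(1-Cn)B^2+\Omega+cn,\qquad\Omega:=\frac{4\delta}{\sigma^2}-C\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a local correction.} Let $a$ and $\eps$ be as in Section \ref{sec4}, and put
\[
\Phi_a:=\frac2{\sigma^2}\la-i\Gamma\eps,\eps\ra=O(z^2).
\]
Since $Y$ is skew-adjoint, $\la-i\Gamma\eps,Y\eps\ra=\frac12\la-i[\Gamma,Y]\eps,\eps\ra=O(|Y|z^2)$. So \eqref{beta}, \eqref{Y}, \eqref{close} and \eqref{eps1} give
\[
\tfrac{\sigma^2}4(\beta+\Phi_a')=\delta+\|\eps\|_2^2-\mathcal N(\eps)+\la\Gamma\eps,L\eps\ra+O\big(|\delta|z+(\alpha+|a|)n+\|\eta\|_p^3\big).
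\]
By \eqref{mass} and \eqref{close}, $\sum\la\eps,\chi\ra^2\lesssim\delta^2+(\alpha+|a|)z^2$. Apply Lemma \ref{virial}, and use Young's inequality on $|\delta|z$. For some $c_2>0$ we get
\[
\beta+\Phi_a'\ge\Omega+2c_2z^2-C\big((\alpha+|a|)n+\|\eta\|_p^3\big).
\]

\emph{Step 2: gluing.} Let $\theta_k\ge0$, $k\in\mathbb Z$, be a smooth partition of unity on $\R$, with $\theta_k$ supported in $[(k-1)T_0,(k+1)T_0]$ and $|\theta_k'|\lesssim1/T_0$. Here $T_0\ge1$ is a large constant. On the intersection of this interval with $J$, we have $\int(|\beta|+|\nu|)\,ds\lesssim T_0\alpha$. If $T_0^2\alpha$ is small, a solution $a_k$ of \eqref{rica} that vanishes at one point of this intersection exists on all of it, and $|a_k|\lesssim T_0\alpha$.

Let $\Phi:=\sum\theta_k\Phi_{a_k}$. Fix $T_0$ so large that $\sum|\theta_k'\Phi_{a_k}|\le c_2z^2$. Then on all of $J$,
\[
\beta+\Phi'\ge\Omega+c_2z^2+2cn-h,\qquad\text{where}\quad h:=2cn+C\big(T_0\alpha n+\|\eta\|_p^3\big).
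\]

\emph{Step 3: averaging.} Divide $J$ into intervals with lengths in $[1,2]$. On each of them, let $\bar h$ be the mean of $h$. By \eqref{unit2}, $\bar h\le c_2z^2$ pointwise if $c$ and $\alpha$ are small. Let $H$ be the primitive of $h-\bar h$ that vanishes at the endpoints of these intervals. Then $|H|\lesssim z^2$. By \eqref{ric}, the function $B:=b+\Phi+H$ satisfies
\[
B_s\ge b^2+2\nu b+\Omega+2cn .
\]
Finally, $|B-b|\lesssim z^2$ and $|\nu|\lesssim n$ imply
\[
b^2+2\nu b\ge B^2-Cn|B|-C\alpha^2n\ge(1-C'n)B^2-cn.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec6}

Since $|\delta|\lesssim\alpha$ on a modulation interval, $\Omega$ has the sign of $\delta$ and $|\Omega|\sim|\delta|$. Suppose that $\delta>0$ and $|J|\ge1$, and put $\omega:=\sqrt\Omega$. Divide \eqref{B} by $B^2+\omega^2$ and integrate. For bounded $J$ this gives
\begin{equation}\label{length}
|J|+c\int_J\frac{n}{B^2+\omega^2}\,ds\le\frac\pi\omega+C\int_Jn\,ds,\qquad\frac\pi\omega=\frac{\pi\sigma}{2\sqrt\delta}+O(\delta^{1/2}).
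\end{equation}
As $\int_Jn\lesssim\alpha^2|J|$, it follows that $|J|\le2\pi/\omega$. By restriction to subintervals, every modulation interval is then bounded.

\subsection{Distance to the ground states}

\begin{proposition}\label{pointwise}
If a modulation interval contains $[s_0-T,s_0+T]$ with $T\ge1$, then
\[
|\delta|^{1/2}+z(s_0)+\min(1,|B(s_0)|)\lesssim\tau:=\delta_-^{1/2}+T^{-1}.
\]
\end{proposition}

\begin{proof}
We may assume that $\tau$ is small. The bound $|\delta|\lesssim\tau^2$ is trivial if $\delta\le0$, and it follows from $|J|\le2\pi/\omega$ if $\delta>0$.

Let $\mu:=C_2\tau\le1$, where $C_2$ is a large constant. Suppose that $B(s_1)\ge2\mu$ for some $s_1$ with $|s_1-s_0|\le T/2$. For $s\ge s_1$, and as long as $B\ge\mu$, \eqref{B} gives $(1/B)_s\le-\frac34+Cn$. By \eqref{unit2} and the smallness of $\alpha$,
\[
\frac1{B(s)}\le\frac1{2\mu}+C\alpha^2-\frac{s-s_1}2<\frac1\mu-\frac{s-s_1}2 .
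\]
So $B>\mu$ persists, and we reach a contradiction at $s=s_1+2/\mu\le s_0+T$. The same argument, run backward in time, excludes $B(s_1)\le-2\mu$. Thus $|B|\lesssim\tau$ on $[s_0-T/2,s_0+T/2]$.

On $J':=[s_0,s_0+\frac1{2\tau}]$ we therefore have $B_s\ge\frac c2n-C\tau^2$, and hence $\int_{J'}z^2\,ds\lesssim\tau$. Let $z_0:=z(s_0)$. We may assume that $z_0\ge|\delta|^{1/2}$ and $z_0\ge2c_1\tau$, since otherwise $z_0\lesssim\tau$. Let $s\in[s_0,s_0+c_1/z_0]\subset J'$. If $z(s)\le z_0$, apply Proposition \ref{long} starting from $s$, with $z_0$ in place of $\tau$. In either case $z(s)\ge z_0/C_1$. Hence $z_0\lesssim\int_{J'}z^2\,ds\lesssim\tau$.
\end{proof}

The constant $\alpha$ is now fixed. Choose $\alpha'>0$ so that $\dist(f,\tilde GQ)<\alpha'$ implies $\|\eta\|_2\le\alpha$ in Lemma \ref{decomp}, and take $K$ from Proposition \ref{compact}. If $u$ is a Schwartz solution with $M(u)\le M(Q)+K^{-1}$, then the interval
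\[
I_0:=\{t\in I:S_-(t)\ge K,\ S_+(t)\ge K\}
\]
corresponds to a modulation interval $J$. Scale invariance gives
\begin{equation}\label{change}
\|u(t)\|_r^q\,dt=\|Q+\eta(s)\|_r^q\,ds .
\end{equation}
By Lemma \ref{unit}, the scattering size accumulated on an interval $J'\subset J$ is $O(1+|J'|)$.

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $u$ be a Schwartz solution and let $\Sigma:=\min(S_-(t),S_+(t))$. We prove that
\begin{equation}\label{strong}
|\delta|^{1/2}+\dist(u(t),GQ)\lesssim\delta_-^{1/2}+\Sigma^{-1}.
\end{equation}
The left side is $O(1+\delta_-^{1/2})$, so we may assume that $\delta_-\le K^{-1}$ and $\Sigma\gg K$. Then $t\in I_0$, and $I_0$ carries a scattering size of at least $\Sigma-K$ on each side of $t$. Hence $J$ extends a distance $\gtrsim\Sigma$ on each side of $s(t)$. Since
\[
\dist(u(t),GQ)\le z+\|\Theta_bQ-Q\|_2\lesssim z+\min(1,|B|),
\]
Proposition \ref{pointwise} gives \eqref{strong}. If $\Sigma=\infty$, we let $T\to\infty$ in that proposition.
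\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{expand}
If $J$ is a modulation interval with $1\le|J|<\infty$, then
\[
\int_J\|Q+\eta\|_r^q\,ds=\|Q\|_r^q\,|J|+O\Big(\sup_Jz+|\delta||J|+\int_Jz^2\,ds\Big).
\]
\end{lemma}

\begin{proof}
Since $r>2$, the map $f\mapsto\|f\|_r^q$ is $C^2$ near $Q$ in $L^r$. Therefore
\[
\|Q+\eta\|_r^q=\|Q\|_r^q+q\|Q\|_r^{q-r}\la\eta,Q^{r-1}\ra+O(\|\eta\|_r^2+\|\eta\|_r^q).
\]
As $q\ge2$, Lemma \ref{unit} shows that the error integrates to $O(\int_Jz^2)$. For the linear term, let $\varphi:=L^{-1}(Q^{r-1})\in\mathcal S$. By \eqref{eta} and Lemma \ref{modeq},
\[
\frac d{ds}\la\eta,i\varphi\ra=-\la\eta,Q^{r-1}\ra+O(|\delta|+n).
\]
Integrating over $J$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $u$ be a Schwartz solution with $\delta>0$. By Theorem \ref{below}, it is global and $S_\R(u)<\infty$. Applying \eqref{strong} at a time where $S_-=S_+$ gives $S_\R(u)\lesssim\delta^{-1/2}$. We may therefore assume that $\delta$ is small. We may also assume that $S_\R(u)\ge C_Q\delta^{-1/2}$.

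Let $I_*$ be the component of $\{t:\dist(u(t),\tilde GQ)<\alpha'\}$ that contains $I_0$, and let $J$ be its modulation interval. The scattering size outside $I_*$ is at most $2K$, so $1\le|J|\le2\pi/\omega$. Proposition \ref{pointwise} gives $z(s)\lesssim(1+\dist(s,\partial J))^{-1}$, and hence $\int_Jn\lesssim\int_Jz^2\lesssim1$. By Lemma \ref{expand}, $S_\R(u)\le\|Q\|_r^q|J|+O(1)$. Thus $|J|\ge\pi/\omega-O(1)$, and \eqref{length} yields
\[
\int_J\frac{z^2}{B^2+\omega^2}\,ds\lesssim1 .
\]
On the middle third of $J$, Proposition \ref{pointwise} gives $|B|\lesssim\omega$. Hence there is $s_1\in J$ with $z(s_1)^2\lesssim\omega^3$, that is, $z(s_1)\lesssim\delta^{3/4}$.

Starting from $s_1$, apply Proposition \ref{long} repeatedly with $\tau=\delta^{1/2}$. Boundedly many steps cover $J$. The hypothesis $z\le\delta^{1/2}$ holds at each step because $\delta$ is small. We conclude that $z\lesssim\delta^{3/4}$ on $J$. In particular $\dist(u(t),\tilde GQ)\le\alpha'/2$ on $I_*$, which forces $I_*=\R$.

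Now $\int_Jn\lesssim\delta$, and \eqref{change}, Lemma \ref{expand} and \eqref{length} give
\[
S_\R(u)\le\|Q\|_r^q|J|+C\delta^{1/2}\le\|Q\|_r^q\frac{\pi\sigma}{2\sqrt\delta}+C\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of \eqref{lower}]
We may assume that $\delta$ is small. Let $u(0)=\theta Q$ with $\theta^2=1-\delta/M(Q)$. Then $u$ is global and radial, and $2E(u)=\theta^2\delta$. The variance $\mathcal V(t):=\|xu(t)\|_2^2$ satisfies $\mathcal V'=4\operatorname{Im}\int\bar u\,x\cdot\nabla u$ and the virial identity $\mathcal V''=16E(u)$. So
\[
\mathcal V(t)=\theta^2(\sigma^2+4\delta t^2).
\]
As in Banica \cite{Banica}, we multiply by a quadratic phase and optimize. With the diamagnetic inequality, this gives
\begin{equation}\label{casimir}
2E(|u(t)|)\le\min_{k\in\R}2E\big(e^{-ik|x|^2/2}u(t)\big)=2E(u)-\frac{(\mathcal V')^2}{16\mathcal V}=\frac{\theta^4\sigma^2\delta}{\mathcal V}\le\frac{\sigma^2\delta}{\mathcal V}.
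\end{equation}

Apply Lemma \ref{decomp} to $|u(t)|$, for as long as this is possible. Since $|u(t)|$ is nonnegative and radial, uniqueness shows that only the scaling parameter is nontrivial:
\[
|u(t,x)|=\lambda^{-d/2}(Q+h)(x/\lambda),\qquad h\perp\mathcal X .
\]
Here $h(t)$ is real and continuous in $H^1$, and $\|h(0)\|_{H^1}\lesssim\delta$. Because $h\perp|y|^2Q$, we have
\[
\mathcal V=\lambda^2(\sigma^2+\|yh\|_2^2)\ge\lambda^2\sigma^2 .
\]
So \eqref{casimir} gives $2E(Q+h)\le\delta$. On the other hand, while $\|h\|_{H^1}$ is small, expanding $2E+M$ at its critical point $Q$ gives
\[
2E(Q+h)=\delta+\la Lh,h\ra+O(\|h\|_{H^1}^3).
\]
By Lemma \ref{coercive} and $-2\la h,Q\ra=\delta+\|h\|_2^2$, we obtain $\|h\|_{H^1}^2\lesssim\delta^2+\|h\|_{H^1}^3$. By continuity, the decomposition exists for all $t$, and $\|h\|_{H^1}\lesssim\delta$. Since $H^1\subset L^r$,
\[
S_\R(u)=\int_\R\|Q+h\|_r^q\frac{dt}{\lambda^2}\ge\big(\|Q\|_r^q-C\delta\big)\int_\R\frac{\sigma^2\,dt}{\sigma^2+4\delta t^2}=\big(\|Q\|_r^q-C\delta\big)\frac{\pi\sigma}{2\sqrt\delta}.
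\]
This proves \eqref{lower} and completes the proof of Theorem \ref{mainA}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Banica} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004).

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{Dodson} B. Dodson, \emph{A determination of the blowup solutions to the focusing NLS with mass equal to the mass of the soliton}, Ann. PDE \textbf{9} (2023).

\bibitem{Doi} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994).

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Scattering norm estimate near the threshold for energy-critical focusing semilinear wave equation}, arXiv:0807.2916.

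\bibitem{DMR} T. Duyckaerts, F. Merle and S. Roudenko, \emph{Maximizers for the Strichartz norm for small solutions of mass-critical NLS}, arXiv:1007.0297.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

\bibitem{FP} G. Fibich and G. Papanicolaou, \emph{Self-focusing in the perturbed and unperturbed nonlinear Schr\"odinger equation in critical dimension}, SIAM J. Appl. Math. \textbf{60} (1999).

\bibitem{GY} G. Gu and Z. Yang, \emph{Ground state uniqueness and quantitative stability for the mass-critical Hartree equation}, arXiv:2611.01013.

\bibitem{Jendrej} J. Jendrej, \emph{Construction of two-bubble solutions for the energy-critical NLS}, Anal. PDE \textbf{10} (2017).

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998).

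\bibitem{KV} R. Killip and M. Vi\c san, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in Evolution Equations, Clay Math. Proc. \textbf{17} (2013).

\bibitem{KLR} J. Krieger, E. Lenzmann and P. Rapha\"el, \emph{On stability of pseudo-conformal blowup for $L^2$-critical Hartree NLS}, Ann. Henri Poincar\'e \textbf{10} (2009).

\bibitem{Ma} Z. Ma, \emph{Scattering norm estimate near the threshold for the energy-subcritical NLS}, arXiv:2509.01505.

\bibitem{MMRZ} Z. Ma, C. Miao, M. Rosenzweig and J. Zheng, \emph{Global well-posedness and scattering for mass-critical Hartree equation}, arXiv:2609.28454.

\bibitem{MMZ} Z. Ma, C. Miao and J. Zheng, \emph{Classification of minimal-mass blowup solutions to the mass-critical Hartree equation at the $L^2$-critical level}, arXiv:2610.15460.

\bibitem{MR} F. Merle and P. Rapha\"el, \emph{The blow-up dynamic and upper bound on the blow-up rate for critical nonlinear Schr\"odinger equation}, Ann. of Math. \textbf{161} (2005).

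\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, \emph{Global well-posedness and scattering for the mass-critical Hartree equation with radial data}, J. Math. Pures Appl. \textbf{91} (2009).

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013).

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations \textbf{44} (2012).

\bibitem{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem{TVZ} T. Tao, M. Vi\c san and X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. \textbf{20} (2008).

\bibitem{Weinstein} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985).

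\end{thebibliography}

\end{document}
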